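\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\R{{\bf R}}\def\C{{\bf C}}\def\P{{\bf P}}
\def\sZ{{\mathsf Z}}\def\sX{{\mathsf X}}\def\sY{{\mathsf Y}}
\def\cA{\mathscr A}\def\cC{\mathscr C}\def\cK{\mathscr K}\def\cO{\mathscr O}
\def\cR{\mathscr R}\def\cS{\mathscr S}\def\cT{\mathscr T}\def\cX{\mathscr X}
\def\cY{\mathscr Y}\def\cZ{\mathscr Z}
\def\eps{\varepsilon}
\def\hk{hyper-K\"ahler}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\def\ZA{\widetilde{\sZ}^{\ge2}_A}
\def\git{/\!\!/}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\KKK}{K3}

\newtheorem{lemm}{Lemma}[section]
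\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}

\title{Hyper-K\"ahler resolutions of singular EPW cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzo proved that a singular EPW cube has a projective \hk\ resolution when its Lagrangian subspace contains no decomposable vectors. We treat all Lagrangian subspaces: such a resolution exists if and only if the plane sextics that O'Grady attaches to the decomposable vectors have simple singularities. In Rizzo's case, we also determine which small resolutions are projective. They all are when there are at most three singular points, and this fails for four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The EPW cubes of Iliev--Kapustka--Kapustka--Ranestad \cite{ikkr} form a locally complete family of projective \hk\ sixfolds defined by linear algebra. We recall their definition.

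Fix a complex vector space $V_6$ of dimension $6$ with a volume form, so that $\bw3V_6$ is a symplectic space. For $[U]\in\Gr(3,V_6)$, set $T_U\coloneqq\bw2U\wedge V_6$. A Lagrangian subspace $A\subset\bw3V_6$ defines degeneracy schemes
$$\sZ_A^{\ge k}\coloneqq\{[U]\in\Gr(3,V_6)\mid\dim(A\cap T_U)\ge k\}$$
and a set
$$\Theta_A\coloneqq\{[W]\in\Gr(3,V_6)\mid\bw3W\subset A\}.$$
The conditions $\Theta_A\ne\varnothing$ and $\sZ_A^{\ge4}\ne\varnothing$ define irreducible divisors $\Sigma$ and $\Gamma$ in the Lagrangian Grassmannian $\LG(\bw3V_6)$. For $[A]\notin\Sigma$, there is a canonical double cover
$$g\colon\ZA\longrightarrow\sZ_A^{\ge2}$$
(\cite[Theorem~5.7]{dk}), the \emph{EPW cube} of $A$. For $[A]\notin\Sigma\cup\Gamma$, it is a \hk\ manifold of $\KKK^{[3]}$-type, on which $g^*\cO(1)$ has square $4$ and divisibility $2$ (\cite{ikkr}).

Rizzo \cite{riz} studied the case $[A]\in\Gamma\smallsetminus\Sigma$. She showed that $\ZA$ has a finite number $r$ of singular points, that it has $2^r$ analytic small resolutions $\sX_A^\eps$, which replace each singular point with a $\P^3$, and that at least one of them is a projective \hk\ manifold. She expected that they need not all be projective when $r>1$.

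Our main result removes the hypothesis $[A]\notin\Sigma$. For an arbitrary Lagrangian $A$, we define $\ZA$ as the scheme-theoretic fiber of the universal double cover (Section~\ref{sec:cover}). For $[W]\in\Theta_A$, O'Grady \cite{ogper} considers a determinantal scheme $C_{W,A}\subset\P(W)$ with support
$$\{[v]\in\P(W)\mid\dim(A\cap F_v)\ge2\},\qquad F_v\coloneqq v\wedge\bw2V_6.$$
It is either a sextic curve or the whole plane. We call it a \emph{simple sextic} if it is a reduced curve with at most ADE singularities. Finally, we set
$$\cC_W\coloneqq\{[U]\mid\dim(U\cap W)\ge2\}=\{[U]\mid\bw3W\subset T_U\}.$$
This is a cone of dimension $5$ in $\Gr(3,V_6)$.

\begin{theo}\label{main}
For any Lagrangian subspace $A\subset\bw3V_6$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The scheme $\ZA$ is integral and has a resolution $c\colon\sY_A\to\ZA$, where $\sY_A$ is a projective \hk\ sixfold.
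\item[\rm(ii)] The scheme $\ZA$ is an integral sixfold which is not uniruled.
\item[\rm(iii)] The scheme $\ZA$ is a normal sixfold with canonical singularities.
\item[\rm(iv)] For every $[W]\in\Theta_A$, the scheme $C_{W,A}$ is a simple sextic.
\item[\rm(v)] Either $\Theta_A=\varnothing$, or $C_{W,A}$ is a simple sextic for some $[W]\in\Theta_A$.
\end{itemize}
Assume that they hold and set $H\coloneqq c^*g^*\cO(1)$. Then $(\sY_A,H)$ is a deformation of smooth polarized EPW cubes, the singular locus of $\ZA$ is
\begin{equation}\label{eq:sing}
g^{-1}\Bigl(\sZ_A^{\ge4}\cup\bigcup_{[W]\in\Theta_A}(\sZ_A^{\ge2}\cap\cC_W)\Bigr),
\end{equation}
and $c$ is small if and only if $\Theta_A=\varnothing$.
\end{theo}

Our second result concerns Rizzo's case $[A]\in\Gamma\smallsetminus\Sigma$. Let $\sY_A$ be a projective one among her small resolutions, and let $P_1,\dots,P_r\subset\sY_A$ be the exceptional copies of $\P^3$. Let $\ell_i$ be the class of a line in $P_i$, viewed in $H^2(\sY_A,\Q)$ by means of the Beauville--Bogomolov form $q$. We index the small resolutions by $\eps\in\{\pm1\}^r$, so that $\sX_A^\eps$ is the Mukai flop of $\sY_A$ along those $P_i$ for which $\eps_i=-1$.

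\begin{theo}\label{small}
Let $[A]\in\Gamma\smallsetminus\Sigma$.
\begin{itemize}
\item[\rm(a)] The manifold $\sX_A^\eps$ is projective (equivalently, K\"ahler) if and only if $0$ is not in the convex hull of $\eps_1\ell_1,\dots,\eps_r\ell_r$.
\item[\rm(b)] The $2r$ classes $\pm2\ell_i$ are distinct. They are exactly the classes of square $-12$ and divisibility $2$ in $H^2(\sY_A,\Z)$ that are algebraic and orthogonal to $H$. Moreover, $r\le704$.
\item[\rm(c)] If $r\le3$, all the $\sX_A^\eps$ are projective. There exists $A$ with $r=4$ for which exactly two of the sixteen $\sX_A^\eps$ are not K\"ahler.
\end{itemize}
\end{theo}

Thus non-K\"ahler resolutions exist, and four is the least number of singular points for which they do. We do not claim that the bound $704$ is optimal.

Condition (iv) comes from O'Grady's work on double EPW sextics \cite{ogper}. He constructed a \hk\ resolution of the double EPW sextic for $[A]$ general in $\Sigma$, and he extended the period map to the points of the GIT quotient represented by closed semistable orbits that satisfy (iv). Kapustka--Kapustka--Mongardi \cite{kkm} identified the periods of EPW cubes with those of double EPW sextics. For $[A]$ general in $\Sigma$, the fourfold $g^{-1}(\sZ_A^{\ge2}\cap\cC_W)$ is the double EPW quartic of \cite{ikkr2}. These results do not describe $\ZA$ for special $[A]\in\Sigma$, where it could a priori be reducible, nonreduced, or of dimension greater than $6$.

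The equivalence of (i), (ii), and (iii) is deduced in Section~\ref{sec:cover} from results of Koll\'ar--Laza--Sacc\`a--Voisin and Namikawa. The heart of the paper is the comparison with the sextics, in Sections~\ref{sec:W} and~\ref{sec:vol}. The EPW cube and the double plane branched along $C_{W,A}$ both carry a natural holomorphic volume form. We prove in Theorem~\ref{theo:vol} that \emph{the volume of the first is a constant times the cube of the volume of the second}. Theorem~\ref{main} follows, because a fiber has canonical singularities exactly when the volumes of the nearby fibers stay bounded. This principle goes back to Wang, Tosatti, and Takayama \cite{wang,tos,tak} for one-parameter Calabi--Yau degenerations. For morphisms between smooth varieties, see \cite{aa,rei,ghs}. We prove the version that we need in Proposition~\ref{prop:crit}.

Theorem~\ref{small} is proved in Section~\ref{sec:small}. Item (a) is the analogue of a classical criterion for nodal threefolds (\cite{wer}). Item (b) relies on the formula of Harvey--Hassett--Tschinkel \cite{hht} for the class of a $\P^3$. The example in item (c) comes from an elliptic K3 surface of degree $10$.

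\section{The double cover for an arbitrary Lagrangian}\label{sec:cover}

\subsection{Construction}
We carry out the construction of \cite{dk} in the universal family. Let $\widehat\LG$ be the $\C^*$-bundle over $\LG(\bw3V_6)$ of pairs $(A,a)$ with $0\ne a\in\det A$. On $\widehat\LG\times\Gr(3,V_6)$, we have Lagrangian bundles $\cA$ and $\cT$ with fibers $A$ and $T_U$, and $\det\cT\simeq\cO(-4)$. Let $\cZ^{\ge k}$ be the scheme where $\cA\to\cT^\vee$ has corank at least $k$, and set $\cZ^k\coloneqq\cZ^{\ge k}\smallsetminus\cZ^{\ge k+1}$.

We will use the following charts. Given $A_0$ and $U_0$, choose a complement $U_\infty$ of $U_0$ in $V_6$ and a Lagrangian $T_\infty$ transverse to both $A_0$ and $T_{U_0}$. Extend $\theta\in\Hom(U_0,U_\infty)$ by zero on $U_\infty$ and set $\gamma_\theta\coloneqq\mathrm{id}+\theta\in\mathrm{SL}(V_6)$. Every pair $(A,U)$ near $(A_0,U_0)$ can be written uniquely as
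\begin{equation}\label{eq:chart}
U=\gamma_\theta(U_0),\qquad A=\gamma_\theta(\text{graph of }\Psi),
\end{equation}
where $\Psi\colon T_{U_0}\to T_\infty\simeq T_{U_0}^\vee$ is symmetric. In the coordinates $(\theta,\Psi)$, the scheme $\cZ^{\ge2}$ is the preimage of the variety $\cS_{\le8}$ of symmetric $10\times10$ matrices of rank at most $8$. It is therefore normal of codimension $3$, and $\cZ^{\ge3}$ has codimension $3$ in it. The open subset $\cZ^2$ is smooth with normal bundle $\Sym^2\cK^\vee$, where $\cK\coloneqq\cA\cap\cT$.

On $\cZ^2$, set $\cR\coloneqq\det(\cK^\vee)\otimes\cO(-2)$. The perfect pairing between $\cA/\cK$ and $\cT/\cK$, and the adjunction formula, give isomorphisms
$$\cR^{\otimes2}\simeq\det\cA^\vee,\qquad\omega_{\cZ^2/\widehat\LG}\simeq\cO(-6)\otimes\det(\cK^\vee)^{\otimes3}=\cR^{\otimes3},$$
neither of which involves $a$. Let $\widetilde\cZ$ be the normalization of $\cZ^{\ge2}$ in the \'etale double cover $\{s\in\cR\mid s^2=a^{-1}\}$ of $\cZ^2$. This \'etale cover carries the nowhere vanishing relative canonical form
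$$\Omega\coloneqq s^3.$$
We define $\ZA$ to be the fiber of $\widetilde\cZ\to\widehat\LG$ at $(A,a)$. The action
\begin{equation}\label{eq:scale}
(a,s)\longmapsto(\lambda^2a,\lambda^{-1}s),\qquad\lambda\in\C^*,
\end{equation}
shows that it does not depend on $a$. This action multiplies $\Omega$ by $\lambda^{-3}$.

\begin{lemm}\label{lem:model}
In a chart \eqref{eq:chart}, the cover $\widetilde\cZ\to\cZ^{\ge2}$ is \'etale locally the pullback by $\Psi$ of the Gram map
$$\widetilde\cS\coloneqq(\C^8)^{10}\git\SO_8\longrightarrow\cS_{\le8},\qquad(x_1,\dots,x_{10})\longmapsto(x_i\cdot x_j).$$
The scheme $\widetilde\cZ$ is Gorenstein and $\Omega$ generates $\omega_{\widetilde\cZ/\widehat\LG}$. All the fibers $\ZA$ are connected, and for $[A]\notin\Sigma$ they are the double covers of \cite{dk}.
\end{lemm}

\begin{proof}
Since $\cS_{\le8}=(\C^8)^{10}\git\mathrm O_8$, the Gram map is finite of degree $2$. Over the forms of rank $8$, it extracts a square root of the discriminant of the induced nondegenerate form. Up to a unit, which is \'etale locally a square, this is also how our cover of $\cZ^2$ is defined. Both covers are normal, so the first assertion follows.

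By Boutot's theorem \cite{bou}, quotients by reductive groups preserve rational singularities. Hence $\widetilde\cS$ has rational singularities and $\widetilde\cZ$ is Cohen--Macaulay. The form $\Omega$ generates the relative dualizing sheaf in codimension $1$, hence everywhere.

For $[A]\notin\Sigma$, the scheme $\sZ_A^{\ge2}$ is a sixfold which is smooth outside the threefold $\sZ_A^{\ge3}$ (\cite[Theorem~2.1]{riz}). Our fiber is therefore Cohen--Macaulay and smooth in codimension $1$, hence normal. Outside $\sZ_A^{\ge3}$, it is the \'etale cover defined by $\cR$, so it is the integral normal cover of \cite[Theorem~5.7]{dk}. As $\cZ^{\ge2}$ is irreducible, every component of $\widetilde\cZ$ dominates the smooth variety $\widehat\LG$. Stein factorization then shows that all fibers are connected.
\end{proof}

If $\dim\ZA=6$, it follows that $\widetilde\cZ\to\widehat\LG$ is flat along $\ZA$, and that $\ZA$ is Gorenstein with dualizing sheaf generated by $\Omega$.

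\subsection{The singular locus}

\begin{prop}\label{prop:sing}
If $\dim\ZA=6$, the singular locus of $\ZA$ is the set \eqref{eq:sing}. It has dimension at least $4$ when $\Theta_A\ne\varnothing$.
\end{prop}

\begin{proof}
Consider a point over $[U]$ and set $K\coloneqq A\cap T_U$. Over the matrices of corank $4$, the transverse singularity of $\widetilde\cS$ is the cone over $\P^3\times\P^3$ (\cite[Lemma~4.1]{riz}). Hence $\widetilde\cZ$ is singular over all of $\cZ^{\ge4}$. Since $\ZA$ is a local complete intersection in $\widetilde\cZ$, it is singular when $\dim K\ge4$.

Assume $\dim K\in\{2,3\}$. Splitting off the nondegenerate part of $\Psi$, we obtain a germ $\Psi_K\colon(\Gr(3,V_6),[U])\to(\Sym^2K^\vee,0)$. Its differential $r_K$ restricts to $K$ the quadrics on $T_U$ that vanish on decomposable vectors (\cite[Proposition~2.2]{riz}). Locally, $\ZA$ is $\{u\mid\Psi_K(u)=0\}$ if $\dim K=2$, and $\{(u,\xi)\mid\xi\in K^\vee,\ \Psi_K(u)=\xi^2\}$ if $\dim K=3$. In both cases, its tangent space has dimension $6+\dim\operatorname{Coker}(r_K)$. If $K$ contains no decomposable vectors, $r_K$ is surjective by \cite[Lemma~2.8]{ikkr}. If $K$ contains one, all quadrics in the image vanish on it and $r_K$ is not surjective. Finally, $\bw3W\subset K$ means that $[W]\in\Theta_A$ and $[U]\in\cC_W$. This proves \eqref{eq:sing}.

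On the fivefold $\cC_W$, the set $\sZ_A^{\ge2}$ is the zero locus of the determinant of the pairing between $A/\bw3W$ and $T_U/\bw3W$. This determinant is a section of $\cO(4)$, which gives the last assertion.
\end{proof}

\subsection{Canonical singularities and resolutions}
The period map of double EPW sextics is regular outside a proper closed subset $\Sigma'$ of $\Sigma$, with values in the period space (\cite{ogper}; see \cite[Section~5.1]{riz}). For $[A]\notin\Sigma'$, we denote by $\Lambda_A$ the corresponding lattice of rank $22$ with its Hodge structure. By \cite[Corollary~6.1]{kkm}, for $[A]$ general, the primitive second cohomology of $\ZA$ is Hodge isometric to $\Lambda_A$.

\begin{prop}\label{prop:res}
Conditions {\rm(i)}, {\rm(ii)}, and {\rm(iii)} of Theorem~\ref{main} are equivalent. When they hold, $(\sY_A,H)$ is a deformation of smooth polarized EPW cubes. If moreover $[A]\notin\Sigma'$, the lattice $H^\perp\subset H^2(\sY_A,\Z)$ is Hodge isometric to $\Lambda_A$.
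\end{prop}

\begin{proof}
Set $X\coloneqq\ZA$. Clearly, (i) implies (ii).

Assume (ii). We argue as in \cite[Section~1]{klsv}. Let $X'$ be the canonical modification of the normalization $X^\nu$ (\cite[Theorem~1.31]{kol}), and let $-E$ be the divisor of $\Omega$ on $X'$. The divisor $-E$ is ample over $X^\nu$, and the image of $E$ in $X^\nu$ is the conductor. By the negativity lemma, $E$ is effective. If $E\ne0$, then $X'$ is uniruled by the Miyaoka--Mori criterion. Thus $E=0$, which gives (iii).

Assume (iii). Then $X$ is not uniruled. Restricting $\widetilde\cZ$ to a general disc through $(A,a)$, we get a projective flat family $\cX$ with central fiber $X$, whose other fibers are smooth EPW cubes. By \cite[Theorem~0.3]{klsv}, a projective degeneration of \hk\ manifolds whose central fiber has a nonuniruled component becomes, after a finite base change, bimeromorphic to a smooth proper family $\cX'$ of projective \hk\ manifolds. A divisor which is exceptional over a manifold is uniruled, so $X$ is birational to the central fiber of $\cX'$. A resolution of $X$ therefore carries a holomorphic $2$-form $\sigma$ with $\sigma^3\ne0$. As $\sigma^3$ is a constant multiple of $\Omega$, the variety $X$ has symplectic singularities.

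A smoothable projective symplectic variety has a projective symplectic resolution (\cite[Corollary~2]{nam2} together with \cite{bchm}; see also \cite[Theorem~6.1]{no}). Let $Y\to X$ be any such resolution. By \cite[Theorem~2.2]{nam1}, it deforms with $Y$, and the induced map between the Kuranishi spaces of $Y$ and $X$ is finite and surjective. After a finite base change, it thus extends to a simultaneous resolution $\cY\to\cX$. On the noncentral fibers, this is a bimeromorphic morphism between manifolds with trivial canonical bundles, hence an isomorphism. So $(Y,H)$ is a deformation of smooth polarized EPW cubes, and (i) holds. The last assertion follows from the continuity of period maps.
\end{proof}

\section{Lagrangians containing a decomposable vector}\label{sec:W}

In this section and the next, we fix $[W]\in\Gr(3,V_6)$ and a generator $w$ of $\bw3W$. We set
$$\Sigma_W\coloneqq\{[A]\mid w\in A\}\simeq\LG(w^\perp/\C w).$$
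This is a connected projective manifold. Let $\widehat\Sigma_W\subset\widehat\LG$ and $\widetilde\cZ_W\subset\widetilde\cZ$ be its scheme-theoretic preimages.

\subsection{The family of EPW cubes over $\Sigma_W$}

\begin{prop}\label{prop:family}
The scheme $\widetilde\cZ_W$ is integral, normal, and Gorenstein, and $\Omega$ generates its relative dualizing sheaf over $\widehat\Sigma_W$. For $[A]$ general in $\Sigma_W$, the fiber $\ZA$ is a normal sixfold with canonical singularities.
\end{prop}

\begin{proof}
Set $d\coloneqq\dim\widehat\Sigma_W$. Every component of $\widetilde\cZ_W$ has dimension at least $d+6$. Consider a point over $(A_0,U_0)$, and set $K\coloneqq A_0\cap T_{U_0}$.

Suppose first $[U_0]\notin\cC_W$, so that $w\notin K$. The tangent space $\Sym^2(A_0/\C w)^\vee$ to $\Sigma_W$ surjects onto $\Sym^2K^\vee$, which is the normal space to the $\GL_{10}$-orbit of $\Psi(A_0,U_0)$. By Lemma~\ref{lem:model}, $\GL_{10}\times\widetilde\cZ_W$ is then locally smooth over $\widetilde\cS$. Hence $\widetilde\cZ_W$ has rational singularities and dimension $d+6$ at our point.

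For fixed $[U]\in\cC_W$, the condition $\dim(A\cap T_U)\ge2$ defines a divisor in $\Sigma_W$. The part of $\widetilde\cZ_W$ lying over $\cC_W$ thus has dimension $d+4$. It follows that $\widetilde\cZ_W$ is a local complete intersection in $\widetilde\cZ$ and is smooth in codimension $1$. It is connected, so the first assertion is proved.

Now let $[A_0]\in\Sigma_W$ be general. Then $A_0\cap T_W=\C w$, and $A_0\cap T_U=0$ for $[U]$ general in the irreducible divisor $\{U\cap W\ne0\}$. We show that $\widetilde\cZ_W$ has rational singularities at every point over $A_0$. Since $[W]\notin\sZ^{\ge2}_{A_0}$, only the case $\dim(U_0\cap W)=2$ is left.

Choose a complement $U_\infty$ of $U_0$ such that $U_\infty\cap W\ne0$ and $A_0\cap T_{U_\infty}=0$, and use the chart \eqref{eq:chart} with $T_\infty=T_{U_\infty}$. Choose bases $(u_1,u_2,u_3)$ of $U_0$ and $(u_4,u_5,u_6)$ of $U_\infty$ such that $w=u_{234}$, where $u_{ijk}\coloneqq u_i\wedge u_j\wedge u_k$. We have
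$$\gamma_\theta^{-1}(w)=(u_2-\theta u_2)\wedge(u_3-\theta u_3)\wedge u_4.$$
Let $y$ be the $2\times2$ matrix of the map $\langle u_2,u_3\rangle\to U_\infty/\C u_4$ induced by $\theta$. The vector $\gamma_\theta^{-1}(w)-w$ lies in $T_{U_\infty}$. Up to sign, its coefficients on $u_{245},u_{246},u_{345},u_{346}$ are the entries of $y$, and its coefficient on $u_{456}$ is $\det y$. The other coefficients vanish.

The condition $w\in A$ reads $\Psi(w)=\gamma_\theta^{-1}(w)-w$. Order the monomial basis of $T_{U_0}$ suitably, with $w$ first, and adjust signs. The condition then says that $\Psi_{1,7},\dots,\Psi_{1,10}$ are the entries of $y$, and that
$$\Psi_{1,1}=\dots=\Psi_{1,5}=0,\qquad\Psi_{1,6}=\Psi_{1,7}\Psi_{1,8}-\Psi_{1,9}\Psi_{1,10}.$$
We eliminate $y$, substitute $\Psi_{i,j}=x_i\cdot x_j$, and take $x_6-(x_1\cdot x_7)x_8+(x_1\cdot x_9)x_{10}$ as a new variable $x_6$. Taking invariants commutes with base change, so $\widetilde\cZ_W$ is \'etale locally the product of a smooth variety with $N\git\SO_8$, where
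$$N\coloneqq\{(x_1,\dots,x_{10})\in(\C^8)^{10}\mid x_1\cdot x_j=0\text{ for }1\le j\le6\}.$$

The scheme $N$ is a complete intersection. It is smooth outside $\{x_1=0\}$, which has codimension $2$ in $N$, so it is normal. Blow up $\{x_1=0\}$ in $(\C^8)^{10}$. The strict transform of $N$ is a vector bundle over a smooth quadric in $\P^7$. The center has codimension $8$ and the six equations have multiplicities $2,1,1,1,1,1$ along it, so the discrepancy is $7-7=0$. Thus $N$ has a crepant resolution, hence rational singularities, and $N\git\SO_8$ has rational singularities by \cite{bou}.

Over a dense open subset of $\widehat\Sigma_W$, the Gorenstein variety $\widetilde\cZ_W$ therefore has canonical singularities. The same is then true of its general fiber.
\end{proof}

For $[A]$ general in $\Sigma_W$, the double cover $S_A\to\P(W)$ branched along $C_{W,A}$ is a K3 surface. O'Grady shows that $\Lambda_A$ contains a Hodge class $\zeta_A$ of square $-2$ whose orthogonal complement is Hodge isometric to a sublattice of index $2$ in the primitive cohomology of $S_A$ (\cite[Introduction and Section~3.6]{ogper}). Together with Propositions~\ref{prop:res} and~\ref{prop:family}, this gives the following.

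\begin{coro}\label{cor:hodge}
For $[A]$ general in $\Sigma_W$, the EPW cube $\ZA$ has a projective \hk\ resolution $\sY_A$, and the rational transcendental lattices of $\sY_A$ and $S_A$ are Hodge isometric.\qed
\end{coro}

\subsection{The sextics $C_{W,A}$: a dimension count}
For $[v]\in\P(W)$, the spaces $F_v/\C w$ form a Lagrangian subbundle of $(w^\perp/\C w)\otimes\cO_{\P(W)}$ with determinant $\cO(-6)$. The scheme $C_{W,A}$ is defined by the determinant of its pairing with $A/\C w$. A point $b=(A,a)$ of $\widehat\Sigma_W$ trivializes $\det(A/\C w)$, so it gives an equation $\Phi_b\in\Sym^6W^\vee$ of $C_{W,A}$. This equation is a regular function of $b$, and
\begin{equation}\label{eq:Phi}
\Phi_{(A,\lambda a)}=\lambda\Phi_{(A,a)}.
\end{equation}

\begin{lemm}\label{lem:codim}
The set of $[A]\in\Sigma_W$ for which $C_{W,A}$ is not a simple sextic has codimension at least $2$ in $\Sigma_W$.
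\end{lemm}

\begin{proof}
Fix a basis $(v_0,v_1,v_2)$ of $W$ and a complement $W'$ of $W$. The space $E\coloneqq F_{v_0}/\C w$ consists of the classes of the vectors $v_0\wedge\alpha$, where
$$\alpha=v_1\wedge a_1+v_2\wedge a_2+\eta,\qquad a_1,a_2\in W',\quad\eta\in\bw2W'.$$
The Lagrangian complements of $E$ in $w^\perp/\C w$ define affine charts that cover $\Sigma_W$. In such a chart, $A$ corresponds to an arbitrary quadratic form $Q$ on $E$, and the equation of $C_{W,A}$ at $[v_0+xv_1+yv_2]$ is
$$\det\bigl(Q+xQ_1+yQ_2+R(x,y)\bigr).$$
Here $R$ is independent of $Q$ and vanishes to order $2$, and $Q_i$ is a nonzero multiple of the Pl\"ucker quadric $v_0\wedge v_i\wedge\alpha\wedge\alpha$. So $Q_1$ and $Q_2$ are proportional to $a_2\wedge\eta$ and $a_1\wedge\eta$. They cut out a subset of codimension $2$ in $\P(E)$, and their kernels meet trivially.

Let $m$ be the multiplicity of the equation at $[v_0]$. Recall that the forms $Q$ of corank $j$ have codimension $j(j+1)/2$.

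Suppose that $Q$ has corank $1$, with kernel $\C k$. The linear term of the equation is a nonzero multiple of $xQ_1(k)+yQ_2(k)$, so $m\ge2$ imposes two conditions on $k$. When they hold, the quadratic term is a nonzero multiple of
$$R_2(x,y)(k)-Q^{-1}\bigl(xQ_1(k,\cdot)+yQ_2(k,\cdot)\bigr),$$
where $R_2$ is the quadratic part of $R$ and $Q^{-1}$ is the dual form on $(E/\C k)^\vee$. The linear forms $Q_i(k,\cdot)$ are not both zero. For each such $k$, this term is therefore nonzero for general $Q$ with kernel $\C k$.

Suppose that $Q$ has corank $2$, with kernel $K$. The quadratic term is a nonzero multiple of $\det((xQ_1+yQ_2)|_K)$, which is nonzero for general $K$.

Hence $\{m\ge2\}$ has codimension at least $3$ in $\Sigma_W$, and $\{m\ge3\}$ has codimension at least $4$. Now let $[v_0]$ vary in $\P(W)$. Outside a subset of codimension at least $2$ in $\Sigma_W$, the scheme $C_{W,A}$ is a curve with finitely many singular points, all of multiplicity $2$. Such singularities are of type $A_n$.
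\end{proof}

\section{Volumes and projective resolutions}\label{sec:vol}

For a holomorphic form $\Theta$ of top degree, we write $|\Theta|^2$ for the associated positive measure.

\subsection{A criterion for canonical singularities}
Let $f\colon\cX\to B$ be a surjective projective morphism with connected fibers $X_b$. We assume that $B$ is smooth of dimension $d$, that $\cX$ is integral, normal, and Gorenstein of dimension $n+d$, and that $\omega_{\cX/B}$ is generated by a section $\Omega$. We also assume that the fibers over a dense Zariski open subset $B^0\subset B$ are normal of dimension $n$, with canonical singularities. For $b\in B^0$, set
$$\vol(b)\coloneqq\int_{(X_b)_{\rm sm}}|\Omega_b|^2<\infty.$$

\begin{prop}\label{prop:crit}
Let $0$ be any point of $B$.
\begin{itemize}
\item[\rm(a)] Near $0$, the function $\vol$ is bounded below by a positive constant.
\item[\rm(b)] If $\vol$ is bounded above near $0$, then $X_0$ is a normal variety of dimension $n$ with canonical singularities.
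\item[\rm(c)] Conversely, if $X_0$ is such a variety, then $\liminf_{b\to0}\vol(b)<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Replace $B$ with a small ball with coordinates $t=(t_1,\dots,t_d)$ centered at $0$, and embed $\cX$ in $\P^N\times B$. Let $\kappa$ be the product K\"ahler form. The form $\Theta\coloneqq\Omega\wedge dt_1\wedge\dots\wedge dt_d$ generates $\omega_\cX$. Since $\cX$ is normal, every local holomorphic $(n+d)$-form on $\P^N\times B$ restricts to a holomorphic multiple of $\Theta$. After shrinking $B$, there is therefore a constant $M$ such that
\begin{equation}\label{eq:compare}
\kappa^{n+d}\le M|\Theta|^2\ \text{ on }\cX_{\rm sm},\qquad\kappa^n\le M|\Omega_b|^2\ \text{ on }(X_b)_{\rm sm}\text{ for }b\in B^0.
\end{equation}
As $\int_{X_b}\kappa^n$ is the degree of $X_b$, the second inequality proves (a). We prove (b) in three steps.

\smallskip\noindent\emph{The fiber $X_0$ has dimension $n$.}
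By \eqref{eq:compare} and Fubini's theorem, the $\kappa$-volume of $\{\|t\|<\rho\}\subset\cX$ is $O(\rho^{2d})$. Set $m\coloneqq\dim X_0$. This region contains at least $c_1\rho^{-2m}$ disjoint balls of radius $\rho$ centered on $X_0$. By Lelong's inequality, each of them has volume at least $c_2\rho^{2(n+d)}$ in $\cX$. Here $c_1,c_2>0$ do not depend on $\rho$. Letting $\rho\to0$, we get $m\le n$. Thus $f$ is flat along $X_0$, which is Gorenstein of pure dimension $n$, with dualizing sheaf generated by $\Omega_0$.

\smallskip\noindent\emph{The fiber $X_0$ is reduced.}
Let $x$ be a general point of a component $D$ of $X_0$. Let $z=(z_1,\dots,z_n)$ be functions near $x$ that restrict to coordinates on $D_{\rm red}$. Then $(z,t)$ is a finite map from a small neighborhood $\cX_x$ of $x$ onto a product of balls $B_z\times B_t$. Write
$$dz_1\wedge\dots\wedge dz_n\wedge dt_1\wedge\dots\wedge dt_d=h\Theta,$$
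with $h$ holomorphic. For $b\in B^0\cap B_t$, the map $z$ sends $\cX_x\cap X_b$ onto $B_z$, so
$$\int_{B_z}|dz_1\wedge\dots\wedge dz_n|^2\le\vol(b)\sup_{\cX_x\cap X_b}|h|^2.$$
If $h$ vanished at all points of $\cX_x\cap D$, then, after shrinking $B_z$, the right side would tend to $0$ as $b\to0$, which is absurd. So $h(x')\ne0$ for some $x'\in D$. Near $x'$, the map $(z,t)$ is \'etale on $\cX_{\rm sm}$, hence \'etale by purity of the branch locus. Thus $f$ is smooth at $x'$. The Cohen--Macaulay scheme $X_0$ is generically reduced, hence reduced.

\smallskip\noindent\emph{The fiber $X_0$ has canonical singularities.}
The morphism $f$ is smooth along $(X_0)_{\rm sm}$, so Fatou's lemma shows that $\Omega_0$ is square integrable. It therefore extends holomorphically to a resolution $\pi\colon X'\to X_0$, and the inclusion $\pi_*\omega_{X'}\subset\omega_{X_0}$ is an equality. Grauert--Riemenschneider vanishing and duality give $R\pi_*\cO_{X'}=\cO_{X_0}$. So $X_0$ is normal with rational Gorenstein singularities, and these are canonical. It is irreducible because it is connected.

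\smallskip
For (c), note that $f$ is flat along $X_0$. We may thus replace $B$ with a small disc in a smooth curve through $0$, with $B\smallsetminus\{0\}\subset B^0$. By inversion of adjunction (\cite[Theorem~5.50]{km}), the pair $(\cX,X_0)$ is purely log terminal, and its discrepancies are integers. On a log resolution, the only pole of $\Omega\wedge dt/t$ is therefore a simple pole along the strict transform of $X_0$. A local equation of this smooth divisor divides $t$. For fixed small $\rho_0$, we obtain
$$\int_{\rho<|t|<\rho_0}\vol(t)\Bigl|\frac{dt}t\Bigr|^2=\int_{f^{-1}(\rho<|t|<\rho_0)}\Bigl|\Omega\wedge\frac{dt}t\Bigr|^2=O(|\log\rho|).$$
Hence $\vol(t)$ does not tend to infinity.
\end{proof}

\subsection{The volume of an EPW cube}
By Proposition~\ref{prop:family}, the criterion applies to $\widetilde\cZ_W\to\widehat\Sigma_W$. From now on, $\vol$ is the volume function of this family. Fix a generator $\mu$ of $\omega_{\P(W)}(3)$ and set, for every $b=(A,a)\in\widehat\Sigma_W$,
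$$J(b)\coloneqq\int_{\P(W)}\frac{|\mu|^2}{|\Phi_b|}\in(0,\infty].$$
When $C_{W,A}$ is a smooth curve, $\omega_b\coloneqq\mu/\sqrt{\Phi_b}$ is a holomorphic $2$-form on $S_A$, of volume $2J(b)$.

The integral $J(b)$ is finite if and only if $\Phi_b\ne0$ and the pair $(\P(W),\frac12C_{W,A})$ is Kawamata log terminal. This means that the double plane has Du Val singularities. Therefore,
\begin{equation}\label{eq:J}
J(b)<\infty\iff C_{W,A}\text{ is a simple sextic}.
\end{equation}
Moreover, $J$ is continuous at every point where it is finite (\cite[Theorem~0.2]{dek}).

\begin{theo}\label{theo:vol}
There is a constant $c_0>0$ such that $\vol=c_0J^3$ on a dense Zariski open subset of $\widehat\Sigma_W$.
\end{theo}

\begin{proof}
Let $\cX'\to\widetilde\cZ_W$ be a projective resolution. Choose a dense Zariski open subset $B^0\subset\widehat\Sigma_W$ over which the following hold: $\widetilde\cZ_W$ and its fibers have canonical singularities; $\cX'$ is a smooth family whose fibers $X'_b$ resolve the $\ZA$; the curves $C_{W,A}$ are smooth; and Corollary~\ref{cor:hodge} applies. On $B^0$, the classes of $\Omega_b$ and $\omega_b$ are holomorphic sections of flat bundles, so
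$$\varphi\coloneqq3\log J-\log\vol$$
is real analytic. We must show that it is constant.

\smallskip\noindent\emph{The function $\varphi$ is pluriharmonic.}
Trivialize the local systems $H^2(S_A,\Q)$ and $H^*(X'_b,\Q)$ over a ball in $B^0$. On a manifold of $\KKK^{[3]}$-type, the Fujiki relation $\int\alpha^6=15q(\alpha)^3$ gives $\int\sigma^3\bar\sigma^3=6q(\sigma,\bar\sigma)^3$ for every holomorphic $2$-form $\sigma$. Since $X'_b$ is birational to $\sY_A$, Corollary~\ref{cor:hodge} provides, for each $b$ in the ball, a linear map $\iota\colon H^2(S_A,\Q)\to H^2(X'_b,\Q)$ such that
\begin{equation}\label{eq:iota}
\sigma_b\coloneqq\iota(\omega_b)\in H^{2,0}(X'_b),\qquad\int_{X'_b}\sigma_b^3\bar\sigma_b^3=6\Bigl(\int_{S_A}\omega_b\bar\omega_b\Bigr)^3.
\end{equation}
There are countably many maps $\iota$, and for each of them \eqref{eq:iota} is a closed condition on $b$. By Baire's theorem, a single $\iota$ works on some nonempty open subset. There, $\sigma_b$ depends holomorphically on $b$, so $\sigma_b^3=h(b)\Omega_b$ for a nowhere vanishing holomorphic function $h$. By \eqref{eq:iota}, $\varphi-\log|h|^2$ is constant on this open subset. The real analytic form $\partial\bar\partial\varphi$ thus vanishes on the whole connected manifold $B^0$.

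\smallskip\noindent\emph{The function $\varphi$ is constant.}
By \eqref{eq:scale} and \eqref{eq:Phi}, we have
$$\vol(A,\lambda a)=|\lambda|^{-3}\vol(A,a),\qquad J(A,\lambda a)=|\lambda|^{-1}J(A,a).$$
We may therefore replace $B^0$ with $\C^*\cdot B^0$, and $\varphi$ descends to a pluriharmonic function on a dense Zariski open subset of $\Sigma_W$.

Let $\Sigma_W^{\rm s}\subset\Sigma_W$ be the Zariski open subset where $C_{W,A}$ is a simple sextic. Near any point over $\Sigma_W^{\rm s}$, the function $J$ is bounded above, and $\vol$ is bounded below by Proposition~\ref{prop:crit}(a). So $\varphi$ is locally bounded above on $\Sigma_W^{\rm s}$ and extends to a plurisubharmonic function there. By Lemma~\ref{lem:codim}, the complement of $\Sigma_W^{\rm s}$ has codimension at least $2$, and plurisubharmonic functions extend across such analytic subsets. We obtain a plurisubharmonic function on the compact connected manifold $\Sigma_W$, which must be constant.
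\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (i), (ii), and (iii) are equivalent by Proposition~\ref{prop:res}. If $\Theta_A=\varnothing$, condition (i) holds by \cite{ikkr} and \cite[Proposition~5.1]{riz}, and (iv) and (v) hold trivially. Otherwise, it suffices to show that, for each $[W]\in\Theta_A$, condition (iii) holds if and only if $C_{W,A}$ is a simple sextic. Choose $b_0=(A,a)\in\widehat\Sigma_W$, and apply Proposition~\ref{prop:crit} with $B^0$ the open subset of Theorem~\ref{theo:vol}.

If $C_{W,A}$ is a simple sextic, $J$ is bounded near $b_0$. So is $\vol=c_0J^3$, and Proposition~\ref{prop:crit}(b) gives (iii). Conversely, if (iii) holds, Fatou's lemma and Proposition~\ref{prop:crit}(c) give
$$c_0J(b_0)^3\le\liminf_{b\to b_0}\vol(b)<\infty.$$
By \eqref{eq:J}, $C_{W,A}$ is then a simple sextic.

The deformation type and the singular locus were determined in Propositions~\ref{prop:res} and~\ref{prop:sing}. If $\Theta_A=\varnothing$, the singularities are isolated and $c$ is small by \cite[Proposition~1.4]{nam1}. If $\Theta_A\ne\varnothing$, the singular locus has dimension at least $4$. The fibers of $c$ over it have positive dimension, so $c$ contracts a divisor.
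\end{proof}

\section{Projective and non-K\"ahler small resolutions}\label{sec:small}

We now prove Theorem~\ref{small}. We assume $[A]\notin\Sigma$ and we allow $r=0$, in which case $\sY_A=\ZA$.

\subsection{The projectivity criterion}
By \cite[Section~4.2]{riz}, the blowup $\widetilde\sX_A$ of the singular points of $\ZA$ dominates every $\sX_A^\eps$. Its exceptional divisors $E_i\subset\P^3\times(\P^3)^\vee$ are incidence varieties with normal bundle $\cO(-1,-1)$, and $\eps_i$ specifies the ruling of $E_i$ that is blown down.

\begin{proof}[Proof of Theorem~\ref{small}(a)]
Let $D\in\Pic(\sY_A)$ and set $m_i\coloneqq q(D,\ell_i)$. The pullback of $D$ to $\widetilde\sX_A$ restricts to $\cO(m_i,0)$ on $E_i$, and adding $m_iE_i$ changes this into $\cO(0,-m_i)$. Hence the strict transform $D^\eps$ of $D$ has degree $\eps_im_i$ on the $i$th exceptional $\P^3$ of $\sX_A^\eps$. The map $D\mapsto D^\eps$ is an isomorphism of Picard groups.

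If $D^\eps$ is ample, all the $\eps_im_i$ are positive. Conversely, if they are positive, $D^\eps$ is ample over $\ZA$, so $(D+mH)^\eps$ is ample for $m\gg0$. The form $q$ is nondegenerate on $\NS(\sY_A)_\Q$, which contains the $\ell_i$. By the separation theorem for rational polytopes, such a $D$ exists if and only if $0$ is not in the convex hull of the $\eps_i\ell_i$. Finally, $\sX_A^\eps$ is Moishezon, so it is projective if it is K\"ahler.
\end{proof}

\subsection{The classes of the exceptional lines}
Harvey--Hassett--Tschinkel \cite{hht} prove the following for any $\P^3$ in a manifold of $\KKK^{[3]}$-type, and in particular for $P_i\subset\sY_A$:
$$q(\ell_i)=-3,\qquad2\ell_i\in H^2(\sY_A,\Z),\qquad[P_i]=\tfrac16\ell_i^3+\tfrac1{24}\ell_i\,c_2(\sY_A).$$

\begin{lemm}\label{lem:angles}
For $i\ne j$, one has $q(\ell_i,\ell_j)\in\{-1,0,1\}$. Any three of the $\ell_i$ are linearly independent, and $r\le704$.
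\end{lemm}

\begin{proof}
The Fujiki relations for the $\KKK^{[3]}$-type are $\int\alpha^6=15q(\alpha)^3$, $\int c_2\alpha^4=108q(\alpha)^2$, and $\int c_2^2\alpha^2=1200q(\alpha)$. Polarizing them and setting $x\coloneqq q(\ell_i,\ell_j)$, we find
$$[P_i]\cdot[P_j]=\frac{6x^3+81x}{36}-2\cdot\frac{324x}{144}+\frac{1200x}{576}=\frac{x^3-x}6.$$
Since $P_i$ and $P_j$ are disjoint, $x\in\{-1,0,1\}$. The Gram matrix of at most three of the $\ell_i$ is then strictly diagonally dominant, hence invertible.

For the last assertion, we use the method of \cite{dgs}. The $\ell_i/\sqrt3$ are unit vectors in the Euclidean space $(H^{1,1}(\sY_A,\R)\cap H^\perp,-q)$ of dimension $20$. Let $t_{ij}$ be their scalar products. The Gegenbauer polynomials $G_2=t^2-\frac1{20}$ and $G_4=t^4-\frac14t^2+\frac1{176}$ of this space satisfy $\sum_{i,j}G_k(t_{ij})\ge0$. Summing the identity
$$t^2\bigl(t^2-\tfrac19\bigr)=G_4+\tfrac5{36}G_2+\tfrac1{792}$$
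over all the $t_{ij}$ gives $\frac89r\ge\frac1{792}r^2$, that is, $r\le704$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{small}(b). It also shows that the classes $\pm\ell_i$ can be computed from $H^\perp\simeq\Lambda_A$ alone.

\begin{prop}\label{prop:classes}
For $\beta\in\NS(\sY_A)\cap H^\perp$ with $q(\beta)=-12$, the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\beta=\pm2\ell_i$ for some $i$;
\item[\rm(2)] $q(\beta,H^\perp)\subset2\Z$;
\item[\rm(3)] $\beta$ has divisibility $2$ in $H^2(\sY_A,\Z)$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\ell_i$ is the class of a curve, (1) implies (2).

The vectors of square $4$ and divisibility $2$ form a single orbit (see \cite[Appendix~A]{riz}). We may thus write $H^2(\sY_A,\Z)=M\oplus\langle e,f\rangle\oplus\Z\eta$ and $H=2e+2f+\eta$, where $M$ is even and unimodular, $(e,f)$ is a hyperbolic pair, and $q(\eta)=-4$. Then $H^\perp=M\oplus\Z k\oplus\Z l$, where $k=e-f$ and $l=e+f+\eta$ are orthogonal and of square $-2$. If (2) holds, then $\beta=2m+xk+yl$ with $m\in M$. The congruence $q(\beta)\equiv4\pmod8$ forces $x$ and $y$ to be odd. So $\beta\equiv\eta$ modulo $2$, and the divisibility of $\beta$ is even. It divides $4$, since $\beta$ is primitive, and it divides $q(\beta,k)=-2x$. This gives (3).

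Assume (3). On a projective manifold of $\KKK^{[3]}$-type, an algebraic class of square $-12$ and divisibility $2$ is orthogonal to no ample class (\cite[Theorem~1]{bht}, \cite{mon}). Suppose that $\beta$ is proportional to none of the $\ell_i$. We can then choose $D\in\NS(\sY_A)$ orthogonal to $\beta$ and to none of the $\ell_i$. Let $\eps_i$ be the sign of $q(D,\ell_i)$. For $m\gg0$, the class $(D+mH)^\eps$ is ample on $\sX_A^\eps$, which is therefore a projective \hk\ manifold birational to $\sY_A$. The birational map induces an isometry of second integral cohomology groups, so this ample class is orthogonal to an algebraic class of square $-12$ and divisibility $2$. This contradiction proves (1).
\end{proof}

\subsection{An example with four singular points}

\begin{proof}[Proof of Theorem~\ref{small}(c)]
If $r\le3$, the $\ell_i$ are linearly independent by Lemma~\ref{lem:angles}, so item (a) shows that every $\sX_A^\eps$ is projective. We now construct the example.

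\smallskip\noindent\emph{The K3 surface.}
Consider the even lattice with basis $(L,F,D_1,D_2)$ and Gram matrix
$$\begin{pmatrix}10&6&3&3\\6&0&0&0\\3&0&-2&0\\3&0&0&-2\end{pmatrix}.$$
For $D=xL+yF+z_1D_1+z_2D_2$ of degree $d\coloneqq D\cdot L$, we have
$$\tfrac12D^2=x(d-5x)-z_1^2-z_2^2,\qquad x\equiv d\ (\mathrm{mod}\ 3),\qquad z_1+z_2\equiv d\ (\mathrm{mod}\ 2).$$
The largest square of a nonzero class of degree $d$ is therefore as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}d&0&1&2&3&4&5\\\hline\max D^2&-4&-10&-14&-2&-2&-22\end{array}
\end{equation}
Moreover, the classes of degree $3$ and square $-2$ are exactly
\begin{equation}\label{eq:cubics}
D_1,\quad F-D_1,\quad D_2,\quad F-D_2.
\end{equation}
The lattice has signature $(1,3)$, so it is the N\'eron--Severi lattice of a K3 surface $S$ (\cite[Corollary~2.9]{mor}). By the column $d=0$ of \eqref{eq:table}, we may assume that $L$ is ample.

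\smallskip\noindent\emph{The Lagrangian.}
By \eqref{eq:table}, no class with $1\le d\le5$ has nonnegative square. By \cite[Theorem~3.3]{beri}, $(S,L)$ is then a strongly smooth Gushel--Mukai surface, that is, a smooth quadric section of the smooth quintic del Pezzo threefold, and its associated Lagrangian has no decomposable vectors. Let $A$ be the dual Lagrangian, which has none either.

For a very general such surface, the double EPW sextic of $A$ is birational to $S^{[2]}$, and its polarization corresponds to $L-2\delta$, where $2\delta$ is the class of the Hilbert--Chow divisor (\cite[Theorem~4.15]{ogdouble}; see also \cite[Section~3.2]{im}). These surfaces form an irreducible family. By continuity of periods, we obtain for our surface $S$ a Hodge isometry
$$\Lambda_A\simeq(L-2\delta)^\perp=\{D-m\delta\mid D\in H^2(S,\Z),\ D\cdot L=4m\},$$
where $D-m\delta$ has square $D^2-2m^2$.

\smallskip\noindent\emph{The exceptional classes.}
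By Propositions~\ref{prop:res} and~\ref{prop:classes}, the $\pm2\ell_i$ correspond to the algebraic classes $\beta=D-m\delta$ of square $-12$ in $\Lambda_A$ that pair evenly with $\Lambda_A$. Since $H^2(S,\Z)$ is unimodular, the last condition means that $D\equiv0$ or $D\equiv L$ modulo $2$. In the first case, $\beta^2\equiv-2m^2\not\equiv-12\pmod8$. So $D=2C-L$ with $C\in\NS(S)$, and the conditions on $\beta$ become
$$C\cdot L=2m+5,\qquad2C^2=(m+2)^2-5.$$
In particular, $m$ is odd. The Hodge index inequality $10D^2\le(D\cdot L)^2$ gives $m^2\le30$. Up to the sign of $\beta$, we thus have $m\in\{-1,-3,-5\}$, and $(C\cdot L,C^2)$ is respectively $(3,-2)$, $(-1,-2)$, or $(-5,2)$. The last two cases are excluded by \eqref{eq:table}.

Up to sign, the classes $2\ell_i$ are therefore the four classes $\beta_C\coloneqq2C-L+\delta$, with $C$ in the list \eqref{eq:cubics}. Hence $r=4$ and $[A]\in\Gamma\smallsetminus\Sigma$. Up to a scalar, the only linear relation between these classes is
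$$\beta_{D_1}+\beta_{F-D_1}=\beta_{D_2}+\beta_{F-D_2}.$$
All its coefficients are nonzero, so $0$ lies in the convex hull of the $\eps_i\ell_i$ for exactly two opposite values of $\eps$. By item (a), these two small resolutions are not K\"ahler and the other fourteen are projective.
\end{proof}

\begin{thebibliography}{IKKR2}

\bibitem[AA]{aa} Aizenbud, A., Avni, N., Representation growth and rational singularities of the moduli space of local systems, {\em Invent. Math.} {\bf204} (2016), 245--316.

\bibitem[BHT]{bht} Bayer, A., Hassett, B., Tschinkel, Y., Mori cones of holomorphic symplectic varieties of K3 type, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf48} (2015), 941--950.

\bibitem[Be]{beri} Beri, P., Double EPW sextics associated to Gushel--Mukai surfaces, eprint {\tt arXiv:2011.12223}.

\bibitem[BCHM]{bchm} Birkar, C., Cascini, P., Hacon, C., McKernan, J., Existence of minimal models for varieties of log general type, {\em J. Amer. Math. Soc.} {\bf23} (2010), 405--468.

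\bibitem[Bo]{bou} Boutot, J.-F., Singularit\'es rationnelles et quotients par les groupes r\'eductifs, {\em Invent. Math.} {\bf88} (1987), 65--68.

\bibitem[DK]{dk} Debarre, O., Kuznetsov, A., Double covers of quadratic degeneracy and Lagrangian intersection loci, {\em Math. Ann.} {\bf378} (2020), 1435--1469.

\bibitem[DGS]{dgs} Delsarte, P., Goethals, J.-M., Seidel, J., Bounds for systems of lines, and Jacobi polynomials, {\em Philips Res. Rep.} {\bf30} (1975), 91--105.

\bibitem[DeK]{dek} Demailly, J.-P., Koll\'ar, J., Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf34} (2001), 525--556.

\bibitem[GHS]{ghs} Glazer, I., Hendel, Y., Sodin, S., Integrability of pushforward measures by analytic maps, eprint {\tt arXiv:2202.12446}.

\bibitem[HHT]{hht} Harvey, D., Hassett, B., Tschinkel, Y., Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces, {\em Comm. Pure Appl. Math.} {\bf65} (2012), 264--286.

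\bibitem[IKKR1]{ikkr} Iliev, A., Kapustka, G., Kapustka, M., Ranestad, K., EPW cubes, {\em J. reine angew. Math.} {\bf748} (2019), 241--268.

\bibitem[IKKR2]{ikkr2} Iliev, A., Kapustka, G., Kapustka, M., Ranestad, K., Hyper-K\"ahler fourfolds and Kummer surfaces, {\em Proc. Lond. Math. Soc.} {\bf115} (2017), 1276--1316.

\bibitem[IM]{im} Iliev, A., Madonna, C., EPW sextics and Hilbert squares of K3 surfaces, eprint {\tt arXiv:1308.2800}.

\bibitem[KKM]{kkm} Kapustka, G., Kapustka, M., Mongardi, G., EPW sextics vs EPW cubes, eprint {\tt arXiv:2202.00301}.

\bibitem[K]{kol} Koll\'ar, J., {\em Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KLSV]{klsv} Koll\'ar, J., Laza, R., Sacc\`a, G., Voisin, C., Remarks on degenerations of hyper-K\"ahler manifolds, {\em Ann. Inst. Fourier} {\bf68} (2018), 2837--2882. Numbering as in {\tt arXiv:1704.02731}.

\bibitem[KM]{km} Koll\'ar, J., Mori, S., {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

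\bibitem[Mon]{mon} Mongardi, G., A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds, {\em Asian J. Math.} {\bf19} (2015), 583--591.

\bibitem[Mor]{mor} Morrison, D., On K3 surfaces with large Picard number, {\em Invent. Math.} {\bf75} (1984), 105--121.

\bibitem[N1]{nam1} Namikawa, Y., Deformation theory of singular symplectic $n$-folds, {\em Math. Ann.} {\bf319} (2001), 597--623.

\bibitem[N2]{nam2} Namikawa, Y., On deformations of $\Q$-factorial symplectic varieties, {\em J. reine angew. Math.} {\bf599} (2006), 97--110.

\bibitem[NO]{no} Namikawa, Y., Odaka, Y., Canonical torus action on symplectic singularities, eprint {\tt arXiv:2503.15791}.

\bibitem[O'G1]{ogdouble} O'Grady, K., Double covers of EPW-sextics, {\em Michigan Math. J.} {\bf62} (2013), 143--184.

\bibitem[O'G2]{ogper} O'Grady, K., Periods of double EPW-sextics, {\em Math. Z.} {\bf280} (2015), 485--524; {\tt arXiv:1203.6495}. The introduction is counted as Section~0.

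\bibitem[Re]{rei} Reiser, A., Pushforwards of measures on real varieties under maps with rational singularities, eprint {\tt arXiv:1807.00079}.

\bibitem[Ri]{riz} Rizzo, F., On the geometry of singular EPW cubes, eprint {\tt arXiv:2405.13472}.

\bibitem[Ta]{tak} Takayama, S., On moderate degenerations of polarized Ricci-flat K\"ahler manifolds, {\em J. Math. Sci. Univ. Tokyo} {\bf22} (2015), 469--489.

\bibitem[To]{tos} Tosatti, V., Families of Calabi--Yau manifolds and canonical singularities, {\em Int. Math. Res. Not. IMRN} (2015), 10586--10594.

\bibitem[Wa]{wang} Wang, C.-L., On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds, {\em Math. Res. Lett.} {\bf4} (1997), 157--171.

\bibitem[We]{wer} Werner, J., {\em Kleine Aufl\"osungen spezieller dreidimensionaler Variet\"aten}, Bonner Math. Schriften {\bf186}, 1987.

\end{thebibliography}
\end{document}
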